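\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\e{\varepsilon}

\begin{document}

\title{Minimum codegree threshold for tight cycle factors in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_s^k$ be the $k$-uniform tight cycle on $s$ vertices. For every $k\ge3$ and every $s$ that is large in terms of $k$, we determine up to an additive constant the minimum codegree that forces a $C_s^k$-factor in an $n$-vertex $k$-uniform hypergraph. It is $n/2+n/(2s)$ if $k/\gcd(k,s)$ is even, $n/2+n/(4\lfloor (k-1)s/k\rfloor+2)$ if $k$ is odd and coprime to $s$, and $n/2$ otherwise. For long cycles, this settles all the cases left open by Han, Lo and Sanhueza-Matamala, among them the case $k=3$.
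\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-factor} of a graph or hypergraph $H$ is a family of vertex-disjoint copies of $F$ that covers $V(H)$. For graphs, the minimum degree that forces an $F$-factor is well understood. Hajnal and Szemer\'edi \cite{HaSz} found it for cliques, and K\"uhn and Osthus \cite{KO} found it for every $F$ with an error bounded by a constant.

Much less is known about $k$-uniform hypergraphs, or \emph{$k$-graphs}. We call a set $f$ of $k-1$ vertices a \emph{face}, and write $N(f)$ for the set of vertices that complete $f$ to an edge. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N(f)|$. For $n$ divisible by $|V(F)|$, let $t(n,F)$ be the least $t$ such that $\delta(H)\ge t$ forces an $F$-factor in every $n$-vertex $k$-graph $H$.

R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09} determined $t(n,F)$ for large $n$ when $F$ is an edge. Mycroft \cite{My} determined it asymptotically for many $k$-partite $F$, and Gao and Han \cite{GH} obtained the exact value for the $3$-uniform loose triangle. In contrast with graphs, the second-order term can be unbounded \cite{GHZ}. Few thresholds are known when $F$ is not $k$-partite. Two examples are $K_4^3$ \cite{KM,LM} and $K_4^3$ minus an edge \cite{HLTZ}; see \cite{DHLP} for recent bounds on larger cliques.

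The \emph{tight cycle} $C_s^k$ has $s$ cyclically ordered vertices, and its edges are all the sets of $k$ consecutive vertices. It is $k$-partite only when $k\mid s$, and then Mycroft's theorem gives $t(n,C_s^k)=(1/2+o(1))n$. Throughout the paper we put
\[
g=\gcd(k,s),\qquad m=k/g,\qquad \alpha=s-\lceil s/k\rceil=\lfloor (k-1)s/k\rfloor .
\]
Han, Lo and Sanhueza-Matamala \cite{HLS} proved that $t(n,C_s^k)\le(\frac12+\frac1{2s}+o(1))n$ for $s\ge5k^2$, and that this is asymptotically sharp when $m$ is even. They left open the case of odd $m>1$. Their lower bound there is about $(\frac12+\frac{k}{4s(k-1)+2k})n$ if $m=k$, and about $n/2$ otherwise. To our knowledge these are still the best bounds. In particular, for odd $k$ the leading term was not known for any long tight cycle that is not $k$-partite.

We determine the threshold for all long cycles, to the precision of the K\"uhn--Osthus theorem. Let
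\[
\theta=\theta(k,s)=
\begin{cases}
\frac12+\frac1{2s} & \text{if $m$ is even (Case I)},\\[2pt]
\frac12+\frac1{4\alpha+2} & \text{if $m$ is odd and $m=k$ (Case II)},\\[2pt]
\frac12 & \text{if $m$ is odd and $m<k$ (Case III)}.
\end{cases}
\]

\begin{theorem}[Main result]\label{main}
For every $k\ge3$ there is $s_0$ with the following property. For every $s\ge s_0$ there is a constant $C$ such that $|t(n,C_s^k)-\theta n|\le C$ for all $n$ divisible by $s$.
\end{theorem}

The leading term is new in Case II, and in Case III when $k\nmid s$. In the other cases the theorem reduces the error from $o(n)$ to a constant.

The lower bound comes from the construction in \cite{HLS}, with a sharper count in Case II. Partition $n$ vertices into $A$, $B$ and $T$, where $|A|$ and $|B|$ differ by at most two. A $k$-set is an edge if it meets $T$ or has an odd number of vertices in $B$. The minimum codegree is at least $(n+|T|)/2-k$. Along a copy of $C_s^k$ that avoids $T$, membership of $B$ has period $k$, and therefore period $g$.
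\begin{itemize}
\item In Case I, each edge of such a copy would meet $B$ in a multiple of $m$ vertices. So every copy meets $T$, and $|T|=n/s-1$ excludes a factor.
\item In Case II, such a copy lies inside $B$. A copy with one vertex in $T$ has at least $\lfloor (s-1)/k\rfloor$ vertices in $B$, and so at most $\alpha$ in $A$. As $s\le2\alpha$, a factor requires $|A|\le\alpha|T|$. This fails if $|T|=\lfloor n/(2\alpha+1)\rfloor-1$ and $|A|\ge|B|$.
\item In Case III we take $T=\emptyset$. Every copy meets $B$ in a multiple of $s/g$ vertices, and we choose $|B|$ not divisible by $s/g$.
\end{itemize}

For the upper bound we follow the way in which Gao and Han \cite{GH} use the \emph{lattice-based absorbing method} (see also \cite{Han,KM,LM,RRS06}). The vertex set is split into closed parts, and the abundant copies of the tile absorb only those sets whose index vectors lie in a certain lattice. Their key observation is that a bounded number of further copies, which need not be abundant, can move the leftover into this lattice. This suits our problem, because codegree $n/2+C$ does not guarantee abundant copies that break the divisibility in the example above. We obtain the few that we need from a connecting lemma for tight paths that holds at codegree $n/2+C$. The connecting lemma of \cite{RRS08} assumes a linear surplus. The value of $\theta$ emerges from a structural result: if a tight walk cannot rotate the vertices of some edge, then part of the hypergraph resembles the example.

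Two further ideas are borrowed. The gadget that swaps two vertices of an edge is from \cite{HLS}; see Sankar \cite{Sa} for a general study of the permutations obtained in this way. The passage from small random subgraphs to their blow-ups follows Lang \cite{La}.

\section{Proof of Theorem \ref{main}}

We treat separately the hypergraphs that almost contain a relevant part of the example. Let $\J=\{1,k-1\}$ in Case I, $\J=\{0,k-1\}$ in Case II, and $\J=\{k/2\}$ in Case III with $g=2$. A partition $(A,B)$ of the vertices of an $n$-vertex $k$-graph $H$ is \emph{$\xi$-extremal} if $\big||A|-n/2\big|\le\xi n$ and at most $\xi n^k$ of the $k$-sets $e$ with $|e\cap A|\in\J$ are non-edges. We call $H$ \emph{$\xi$-extremal} if it has such a partition. In Case III with $g\ge3$, no partition is called extremal.

\begin{theorem}[Nonextremal case]\label{nonex}
Let $1/n\ll1/C\ll1/s\ll\xi\ll1/k$ with $s\mid n$. If an $n$-vertex $k$-graph $H$ with $\delta(H)\ge\theta n+C$ is not $3\xi$-extremal, then it has a $C_s^k$-factor.
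\end{theorem}

\begin{theorem}[Extremal case]\label{ext}
Let $1/n\ll1/C\ll1/s\ll\xi\ll1/k$ with $s\mid n$. If an $n$-vertex $k$-graph $H$ with $\delta(H)\ge\theta n+C$ is $\xi$-extremal, then it has a $C_s^k$-factor.
\end{theorem}

Together these give the upper bound in Theorem \ref{main} for large $n$, and we cover the remaining $n$ by increasing $C$. Theorem \ref{nonex} rests on two lemmas.

\begin{lemma}[Absorbing]\label{absorb}
Let $1/n\ll1/C,\eta\ll\gamma\ll1/s\ll\xi\ll1/k$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge\theta n+C$ that is not $3\xi$-extremal. Then there is a set $W$ of at most $\gamma n$ vertices such that $H[W\cup U]$ has a $C_s^k$-factor for every $U\subseteq V(H)\setminus W$ with $|U|\le\eta n$ and $s\mid |W|+|U|$.
\end{lemma}

\begin{lemma}[Almost perfect tiling]\label{tiling}
Let $1/n\ll\eta\ll1/s\ll\xi\ll1/k$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\theta-s^{-2}/2)n$ that is not $2\xi$-extremal. Then disjoint copies of $C_s^k$ cover all but at most $\eta n$ vertices of $H$.
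\end{lemma}

\begin{proof}[Proof of Theorem \ref{nonex}]
Take $W$ from Lemma \ref{absorb}. Since $\gamma\ll1/s,\xi$, the $k$-graph $H-W$ satisfies the hypotheses of Lemma \ref{tiling}. The set $U$ that this lemma leaves uncovered satisfies $s\mid|W|+|U|$, so a factor of $H[W\cup U]$ completes the tiling.
\end{proof}

Lemmas \ref{absorb} and \ref{tiling} are proved in Sections 3 and 4, and Theorem \ref{ext} in Section 5.

\medskip
\noindent\textbf{Notation.}
We abbreviate $C_s^k$ to $C_s$, and write $e-a+x$ for $(e\setminus\{a\})\cup\{x\}$. A \emph{walk} is a sequence of vertices in which every $k$ consecutive entries form an edge, and a \emph{path} is a walk without repeated vertices. A path \emph{from $f$ to $f'$} begins and ends with these disjoint ordered faces, and its other vertices are \emph{inner}. A \emph{closed $s$-walk} is a cyclic sequence of length $s$ in which every $k$ consecutive entries form an edge. Constants in a hierarchy are chosen from right to left, each sufficiently small in terms of those already chosen.

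\section{Proof of the Absorbing Lemma}

\subsection{Preliminaries and an outline of the proof}

Following \cite{GH,LM}, we call two vertices $x,y$ \emph{$(\beta,i)$-reachable} if there are at least $\beta n^{is-1}$ sets $S$ of size $is-1$ such that both $S+x$ and $S+y$ span $C_s$-factors. A set is \emph{$(\beta,i)$-closed} if this holds for every two of its vertices. Given disjoint sets $V_1,\dots,V_r$, the \emph{index vector} of a subset $S$ of their union is $(|S\cap V_1|,\dots,|S\cap V_r|)$. A vector is \emph{$\mu$-robust} if it is the index vector of at least $\mu n^s$ copies of $C_s$.

We shall split almost all vertices into closed parts. Lemma \ref{key} implies that the remaining vertices can be covered greedily, and that the robust vectors generate a lattice of finite index. Lemma \ref{switch} supplies the few copies of $C_s$ that bring any leftover into this lattice.

We use supersaturation in the following form.

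\begin{proposition}[\cite{Er,ES}]\label{super}
Let $1/n\ll\mu\ll\eta,1/M,1/q$. If $|V|=n$ and $\mathcal T\subseteq V^M$ has size at least $\eta n^M$, then at least $\mu n^{Mq}$ sequences of disjoint $q$-sets $W_1,\dots,W_M$ satisfy $W_1\times\dots\times W_M\subseteq\mathcal T$.
\end{proposition}

If all tuples in $\mathcal T$ induce the same labelled $k$-graph $G$, then the sets $W_i$ span a copy of the \emph{blow-up} $G(q)$, in which each vertex of $G$ is replaced by $q$ copies. Every closed $s$-walk of $G$ lifts to a copy of $C_s$ in $G(s)$.

\subsection{Lemmas}

We call a $k$-graph $G$ \emph{good} if it has the following two properties.
\begin{enumerate}[(G1)]
\item Every vertex occurs exactly once in some closed $s$-walk.
\item For every nonzero $w\colon V(G)\to\mathbb R$ with $\sum_v w(v)\le0$, some closed $s$-walk has negative weight, where vertices are counted with multiplicity.
\end{enumerate}
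The next lemma is the main structural step. Its proof is in Section \ref{sec:key}.

\begin{lemma}\label{key}
Let $1/n,1/s\ll\xi,1/k$, and let $G$ be an $n$-vertex $k$-graph with $\delta(G)\ge(\theta-s^{-2})n$. Suppose that no $\xi$-extremal partition of $G$ has a part of the form $N(f)$. Then $G$ is good.
\end{lemma}

\begin{corollary}\label{sample}
Let $1/n\ll1/M\ll\eta,1/s$ and $1/s\ll\xi,1/k$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge(\theta-s^{-2}/2)n$ that is not $2\xi$-extremal. With probability at least $1-\eta$, a uniformly random $M$-tuple of vertices has distinct entries and induces a good $k$-graph. This remains true if the first entry is prescribed.
\end{corollary}

\begin{proof}
The entries are distinct with probability $1-O(M^2/n)$. Fix $k-1$ positions and condition on the face $f$ that they contain. Consider the proportion of vertices in $N(f)$. For each ordering of the partition $\{N(f),V(H)\setminus N(f)\}$, consider also the density of the non-edges counted in the definition of extremality. By the bounded differences inequality, each of these three quantities differs by less than $s^{-2}/4$ between the sample and $H$, except with probability $e^{-\Omega(M)}$. A union bound over at most $M^{k-1}$ choices of positions shows that Lemma \ref{key} applies to the sample with the required probability.
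\end{proof}

The following lemma finds a short path through a given vertex, even if that vertex lies in few suitable edges. Two ordered faces are \emph{close} if they differ in at most one coordinate.

\begin{lemma}\label{bridge}
Let $u$ be a vertex of an $n$-vertex $k$-graph, and let $\F,\F'$ be sets of ordered faces. Suppose that there is no path $fuf'$ with $f\in\F$ and $f'\in\F'$. Then some set of at most $4k^2n^{k-2}$ ordered faces meets every close pair $(f,f')\in\F\times\F'$ with $u\in N(f)\cap N(f')$.
\end{lemma}

\begin{proof}
Discard the faces $f$ with $u\notin N(f)$. A \emph{line} is a maximal set of ordered faces that agree outside a given coordinate. In each of $\F$ and $\F'$, repeatedly delete all members on a line that contains between $1$ and $2k$ members. There are fewer than $kn^{k-2}$ lines, so at most $4k^2n^{k-2}$ faces are deleted in total.

Suppose that a close pair survives. If its members are equal, change the first coordinate of the second member within $\F'$. We may therefore write the pair as $(f_{p-1},f_p)$, where the two faces differ exactly in coordinate $p$. For $i=p+1,\dots,k-1$, obtain $f_i\in\F'$ from $f_{i-1}$ by putting a new vertex in coordinate $i$. For $i=p-1,\dots,1$, obtain $f_{i-1}\in\F$ from $f_i$ in the same way. New vertices are available because each line used has more than $2k$ members. Now $f_0uf_{k-1}$ is a path with edges $f_i+u$, a contradiction.
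\end{proof}

\begin{lemma}[Connecting]\label{connect}
Let $1/n\ll1/C\ll1/\ell\ll1/k$. In an $n$-vertex $k$-graph $H$ with $\delta(H)\ge n/2+C$, any two disjoint ordered faces $f,f'$ are joined by a path with exactly $\ell$ inner vertices.
\end{lemma}

\begin{proof}
Let $c=4^{-k}$ and $1/\ell\ll1/L\ll\mu\ll\eta\ll1/k$. We first prove the following under the weaker assumption $\delta(H)\ge n/2+L$.

\smallskip
\noindent$(*)$ \emph{There is a path from $f$ to $f'$ whose number of inner vertices is at most $2L$ and is $1$ modulo $k$.}
\smallskip

Choose distinct $u^-\in N(f)\setminus f'$ and $u^+\in N(f')\setminus f$. We grow a set $Z$, starting from $f\cup f'\cup\{u^-,u^+\}$. Let $\F$ consist of the ordered faces disjoint from $Z$ that can be reached from $f$ by a path whose inner vertices lie in $Z\setminus(f'+u^+)$ and number $1$ modulo $k$. Let $\overline\F$ consist of the other ordered faces. Initially $|\F|\ge(n/3)^{k-1}\ge cn^{k-1}$.

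Suppose that $|Z|\le L$ and $|\overline\F|\ge cn^{k-1}$. Call $h\in\overline\F$ \emph{rich} if there are at least $\mu n^k$ paths $hu'h'$ with $h'\in\overline\F$. At most $\eta n^{k-1}$ members of $\overline\F$ are not rich. Otherwise, Proposition \ref{super} with $q=2$, applied to the tuples $(h,u')$ with $h$ such a member and $u'\in N(h)$, would show that one of them is rich.

Take two independent uniformly random $(k-1)$-tuples of vertices, and turn the first into the second one coordinate at a time. With probability at least $c^2$ we start in $\F$ and end outside it. So for some $p$, at least $c^2n^k/k$ pairs of tuples that differ only in coordinate $p$ lead out of $\F$. In at least half of these pairs, the second tuple is a rich face disjoint from $Z$. The two faces of such a pair have at least $2L-|Z|\ge L$ common neighbours outside $Z$. Hence some $u\notin Z$ is a common neighbour of more than $8k^2n^{k-1}$ such pairs. Each face is in at most $2n$ of the pairs, so Lemma \ref{bridge} gives a path $h_1uh_2$, where $h_1\in\F$ and $h_2$ is rich and disjoint from $Z$.

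Choose a new vertex $u'$ such that $h_2u'h'$ is a path for at least $\mu n^{k-1}/2$ faces $h'\in\overline\F$. Add the $2k$ vertices of $h_1uh_2u'$ to $Z$. This increases $|\F|$ by at least $\mu n^{k-1}/3$. After at most $3/\mu$ steps we therefore have $|\overline\F|<cn^{k-1}$, and still $|Z|\le L$. There are at least $(n/3)^{k-1}$ paths $hu^+f'$, so one of them has $h\in\F$. This proves $(*)$.

To control the length, use Proposition \ref{super} to find a complete $k$-partite subgraph $K$ with parts of size $\ell$, disjoint from $f$ and $f'$. Let $h,h'$ be disjoint ordered faces in the product of its first $k-1$ parts. Extend $f$ greedily by $i$ new vertices, where $0\le i<k$ and $i\equiv\ell-1\pmod k$. Apply $(*)$ to join the end of this extension to $h$, and again to join $h'$ to $f'$, each time deleting all other vertices chosen so far. The number of inner vertices still missing is positive and is $1$ modulo $k$. A path from $h$ to $h'$ inside $K$ provides them.
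\end{proof}

An \emph{$\{x,y\}$-switcher} is a set $S\cup\{x,y\}$ of $s+1$ vertices such that $S+x$ and $S+y$ both span a copy of $C_s$. Switchers play the role that the copy with an odd intersection plays in \cite{GH}.

\begin{lemma}\label{switch}
Let $1/n\ll1/C\ll1/s,1/z$ and $1/s\ll1/k$. Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge n/2+C$, and let $Z$ be a set of at most $z$ vertices. Then any two vertices $x,y\notin Z$ have a switcher disjoint from $Z$.
\end{lemma}

\begin{proof}
Any two faces have at least $2C$ common neighbours. So we can greedily choose distinct vertices $v_1,\dots,v_{2k-2}\notin Z\cup\{x,y\}$ such that every $k-1$ consecutive ones form an edge with $x$ and an edge with $y$. By Lemma \ref{connect} there is a path from $(v_k,\dots,v_{2k-2})$ to $(v_1,\dots,v_{k-1})$ with $s-2k+1$ inner vertices that avoids $Z\cup\{x,y\}$. Let $S$ be its vertex set.
\end{proof}

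\subsection{Proof of Lemma \ref{absorb}}

\begin{proof}
Choose further constants with
\[
1/C,\eta\ll\mu'\ll\mu\ll1/M\ll\nu\ll\gamma\ll\beta\ll1/s .
\]

Fix a vertex $v$, and apply Corollary \ref{sample} with first entry $v$, failure probability $1/2$, and a sample size that depends only on $s$, $\xi$ and $k$. A positive proportion of the samples induce the same good labelled $k$-graph. By (G1), and by Proposition \ref{super} applied to the other entries,
\begin{equation}\label{cover}
\text{at least $\beta n^{s-1}$ sets of size $s-1$ span a copy of $C_s$ together with $v$.}
\end{equation}

\emph{Closed parts.} Put $c=\lceil2/\beta\rceil$, and join two vertices if they are $(c^{-2},1)$-reachable. By \eqref{cover} and inclusion--exclusion, this graph has no independent set of size $c$. By Tur\'an's theorem, it has density at least $1/(2c)$ on any set $Q$ of at least $\gamma n/(2s)$ vertices. The regularity lemma for graphs gives a dense regular pair of linear size inside $Q$. Remove from its first class the few vertices of low degree in the pair. Any two of the remaining vertices of that class are joined by $\Omega(n^3)$ paths of length four. Choosing disjoint reachable sets for the four edges of such a path, we see that these vertices form a $(\nu,4)$-closed set of size at least $\nu n$.

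Repeating this, we partition $V(H)$ into $V_0,V_1,\dots,V_r$, where $|V_0|\le\gamma n/(2s)$ and every other part is $(\nu,4)$-closed and has size at least $\nu n$.

\emph{The lattice.} By Corollary \ref{sample}, at least half of the $M$-tuples in $H-V_0$ induce a good $k$-graph and meet each of $V_1,\dots,V_r$. Classify them by the labelled $k$-graph that they induce and by the parts that contain their entries, and let $G$ represent a largest class. By Proposition \ref{super}, the index vector of every closed $s$-walk of $G$, counted with multiplicity, is $\mu$-robust.

These vectors span $\mathbb R^r$. Indeed, a nonzero vector orthogonal to them would define a nonzero weighting $w$ of $G$ that vanishes on all closed $s$-walks, and then $w$ or $-w$ would violate (G2). Let $\mathbf u_i$ be the $i$-th unit vector. It follows that there are positive integers $b$ and $h$, with $s\mid h$, such that each $h\mathbf u_i$ is a sum of $b+h/s$ robust vectors minus a sum of $b$ robust vectors. We can bound $b$ and $h$ in terms of $r$ and $s$, as there are only finitely many possible sets of robust vectors.

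\emph{Absorbers.} Let $S$ be an $h$-subset of some $V_i$ with $i\ge1$. Choose disjoint copies of $C_s$ outside $S$ that realize the two sums for $h\mathbf u_i$, and let $P^+$ and $P^-$ be the corresponding vertex sets. Then $P^+$ and $P^-\cup S$ have the same index vector. Match each $x\in P^+$ with a vertex $y\in P^-\cup S$ in the same part, and choose disjoint new reachable $(4s-1)$-sets $T_{xy}$ for these pairs. The set $P=P^+\cup P^-\cup\bigcup T_{xy}$ has a factor, made from $P^-$ and the sets $T_{xy}+x$. The set $P\cup S$ also has one, made from $P^+$ and the sets $T_{xy}+y$. We say that $P$ \emph{absorbs} $S$. The size $\ell$ of $P$ does not depend on $S$, and there are at least $\mu'n^\ell$ choices for $P$.

Select each $\ell$-set independently with probability $(\mu')^2n^{1-\ell}$. By the inequalities of Chernoff and Markov, some outcome has at most $(\mu')^2n$ sets, at most $2(\mu')^4n$ intersecting pairs, and at least $(\mu')^3n/2$ absorbers for every $S$. Delete the sets that intersect another set or have no factor. This leaves a family $\mathcal A$ of disjoint sets with at least $3\eta n$ absorbers for every $S$.

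\emph{The set $W$.} By Lemma \ref{switch}, choose for each $2\le i\le r$ a collection of $h$ switchers for pairs $x\in V_1$, $y\in V_i$, all of them disjoint. Choose $h/s$ further disjoint copies of $C_s$ outside $V_0$, called \emph{spare}. Remove from $\mathcal A$ the boundedly many sets that meet any of these. Finally, use \eqref{cover} to cover the unused vertices of $V_0$ greedily by further disjoint copies of $C_s$. Let $W$ be the union of all these sets, including those of $\mathcal A$. Then $V_0\subseteq W$ and $|W|\le\gamma n$.

Let $U$ be as in the lemma. Each switcher will contribute one copy of $C_s$ and release one vertex, which we add to $U$. The resulting set has size divisible by $s$. Add enough spare copies to make this size divisible by $h$. Now decide which vertex each switcher releases, so that the number of vertices of the set in $V_i$ is divisible by $h$ for every $i\ge2$. The same then holds for $V_1$. Split the set into $h$-sets, each inside one part, and absorb them with distinct members of $\mathcal A$. This gives a factor of $H[W\cup U]$.
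\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{sec:key}

The \emph{distance} between two edges is the least number of steps needed to turn one into the other, where a step replaces one vertex and produces an edge. For an edge $e$, let $\Gamma_e$ be the graph on $e$ in which $a$ and $b$ are adjacent if $N(e-a)\cap N(e-b)\ne\emptyset$. We call $e$ \emph{flexible} if the order of every component of $\Gamma_e$ is divisible by $m$. In particular, $e$ is flexible if $\Gamma_e$ is connected. We call $e$ \emph{stuck} if there is no flexible edge within distance $2k$ of it.

Below, these notions refer to an induced subgraph $G'$ of $G$. A vertex $v\notin V(G')$ \emph{joins} an edge $e$ of $G'$ if $e$ is not flexible, $\Gamma_e$ has two components, and $e-a+v$ and $e-b+v$ are edges of $G$ for some $a,b$ in different components. A closed $s$-walk \emph{winds around} $e$ if it consists of consecutive repetitions of an ordering of $e$, together with a number of other entries that is bounded in terms of $k$.

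\begin{fact}\label{wind}
Let $s$ be large in terms of $k$, and let $e$ be an edge of $G'$.
\begin{enumerate}[(i)]
\item If $e$ is within distance $2k+1$ of a flexible edge, then a closed $s$-walk in $G'$ winds around $e$.
\item If $v$ joins $e$, then a closed $s$-walk winds around $e$, uses $v$ exactly once, and otherwise stays in $G'$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $x\in N(e-a)\cap N(e-b)$, and take an ordering of $e$ in which, say, $a$ precedes $b$. Write this ordering three times. Replace $(a,b)$ by $(x,a)$ in the second copy, and by $(b,a)$ in the third. The result is a walk that swaps $a$ and $b$ and uses $x$ once. By concatenating such walks, we can pass from any ordering $(v_1,\dots,v_k)$ of $e$ to $(\pi v_1,\dots,\pi v_k)$ whenever the permutation $\pi$ preserves each component of $\Gamma_e$. The length of this walk is bounded and divisible by $k$.

Suppose that we can realize in this manner a permutation $\pi$ with $g$ cycles of length $m$. Order $e$ so that $\pi v_i=v_{i-s}$, with indices modulo $k$. On reaching $(v_{1-s},\dots,v_{k-s})$, continue periodically for $s\bmod k$ further entries, ending at $v_k$. The walk now closes up, and repetitions of $(v_1,\dots,v_k)$ bring its length to $s$.

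A flexible edge has such a $\pi$. For the other edges in (i), note that two ordered edges that differ in one coordinate form a walk when concatenated. So we can travel to the flexible edge, apply $\pi$, and travel back. This realizes a conjugate of $\pi$.

In (ii), split each component into sets of size $m$ and one smaller set, so that the smaller sets contain $a$ and $b$. Their sizes add up to $m$. Let $\sigma$ have these sets as its cycles. Then $\pi=\sigma\circ(a\,b)$ has the required form, and we realize $(a\,b)$ with $x=v$.
\end{proof}

Suppose that Lemma \ref{key} fails for some $k$ and $\xi$. Then there is a sequence of counterexamples $G$ with $n,s\to\infty$. Until the end of this section, asymptotic notation refers to this sequence, and we pass to subsequences freely. In particular, we assume that $s\bmod k$ is constant.

Let $G'$ be an induced subgraph of $G$ on $n-o(n)$ vertices, so that $\delta(G')\ge n/2-o(n)$. Given a partition $(X,Y)$ of $V(G')$, the \emph{type} of a set is its number of vertices in $X$. A type $j$ is \emph{full} if all but $o(n^k)$ of the $k$-sets of type $j$ are edges.

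\begin{claim}\label{structure}
If $G'$ has a stuck edge, then there are a partition $(X,Y)$ and a nonempty set $\R\subseteq\{1,\dots,k-1\}$ with the following properties. Both parts have size $n/2+o(n)$, one of them is the neighbourhood of a face in $G'$, and
\begin{enumerate}[(i)]
\item all but $o(n^k)$ stuck edges have their type in $\R$;
\item if $j\in\R$, then $m\nmid j$, and almost every $k$-set $e$ of type $j$ is an edge for which the components of $\Gamma_e$ are $e\cap X$ and $e\cap Y$;
\item if $j\in\R$, then each of $j-2$ and $j+2$ that lies in $\{0,\dots,k\}$ is full.
\end{enumerate}
\end{claim}

\begin{proof}
We work in $G'$, and write $S\approx S'$ if $|S\triangle S'|=o(n)$. If $e$ is not flexible, then $\Gamma_e$ is disconnected. For $a$ and $b$ in different components, the sets $N(e-a)$ and $N(e-b)$ are disjoint, so they are complementary halves of $V(G')$ up to $o(n)$ vertices. Thus the faces of $e$ all define approximately the same bipartition.

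Let $X$ be the neighbourhood of a face of a stuck edge $e_0$, and let $Y$ be its complement. Call an edge \emph{split} if it is not flexible and each of its faces $f$ has $N(f)\approx X$ or $N(f)\approx Y$. Edges at distance one share a face, so every edge within distance $2k$ of $e_0$ is split. Call a split edge $e$ \emph{regular} if, for each $a\in e$, the part that approximates $N(e-a)$ contains $a$. For a given face $e-a$, only $o(n)$ vertices $a$ violate this, so only $o(n^k)$ split edges are irregular. Call a type \emph{rigid} if almost all $k$-sets of that type are regular edges. We use the following observation.

\smallskip
\noindent$(\dagger)$ \emph{Let $\mathcal E$ be a set of $\Omega(n^k)$ edges of type $j$. If every edge within distance $k$ of $\mathcal E$ is split, then $j$ is rigid.}
\smallskip

To see this, take a uniformly random member of $\mathcal E$, and replace its vertices one at a time by uniformly random vertices of the same part. Each of the $k+1$ tuples takes any given value with probability $O(n^{-k})$. So with probability $1-o(1)$ none of them is an irregular split edge. If one tuple is a regular edge, then the next is an edge with probability $1-o(1)$, and it is split by assumption. Hence the last tuple, which is uniformly distributed, is a regular edge with probability $1-o(1)$. This proves $(\dagger)$.

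There are $\Omega(n^k)$ edges within distance $k$ of $e_0$, so some type is rigid. Let $j$ be any rigid type. For a regular edge $e$, the sets $e\cap X$ and $e\cap Y$ are cliques of the disconnected graph $\Gamma_e$, so they are its components. Thus $m\nmid j$, and $j$ satisfies (ii). Almost all faces of type $j$ have neighbourhood $\approx Y$, so there are $o(n^k)$ edges of type $j+1$. If $j+2\le k$, it follows that almost all faces of type $j+1$ have $o(n)$ neighbours in $Y$. By the codegree condition their neighbourhoods are $\approx X$, so $j+2$ is full. The argument for $j-2$ is symmetric, and $j$ satisfies (iii).

Next, among all faces of stuck edges choose one whose neighbourhood $X'$ is furthest from $\{X,Y\}$. By the above, the corresponding partition $(X',Y')$ has a rigid type $j'$. Suppose that the four intersections of the two partitions all have size $\Omega(n)$. Then $\Omega(n^{k-1})$ faces have $j$ vertices in $X$ and $j'$ vertices in $X'$. Almost all of them have neighbourhood both $\approx Y$ and $\approx Y'$, a contradiction. So one of the intersections has size $o(n)$, which means that $X'\approx X$ or $X'\approx Y$.

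After enlarging the $o(n)$ tolerance, every edge within distance $2k$ of any stuck edge is therefore split. By $(\dagger)$, every type that contains $\Omega(n^k)$ stuck edges is rigid. We let $\R$ be the set of rigid types.
\end{proof}

We may exchange the names of $X$ and $Y$ in Claim \ref{structure}. By the hypothesis of Lemma \ref{key}, the types in $\J$ are not all full under either naming, whenever $\J$ is defined.

\begin{claim}\label{vertex}
Let $v\in V(G)\setminus V(G')$. There are $\Omega(n^{k-1})$ faces $f$ such that $f+v$ is an edge of $G$ and $f$ lies in an edge of $G'$ that is either not stuck or joined by $v$.
\end{claim}

\begin{proof}
This is clear if $G'$ has no stuck edge. Otherwise apply Claim \ref{structure}, and let $p_i$ be the proportion of the faces of type $i$ that form an edge with $v$. Applying the codegree condition to $v$ together with the $(k-2)$-sets of type $i-1$ gives
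\begin{equation}\label{pi}
p_{i-1}+p_i\ge1-o(1)\qquad(1\le i\le k-1).
\end{equation}
If some type $i\in\{1,\dots,k-1\}\setminus\R$ is full, then almost all faces of types $i-1$ and $i$ lie in edges that are not stuck, and we are done by \eqref{pi}.

Otherwise, Claim \ref{structure}(iii) shows that $\R$ contains all members of $\{1,\dots,k-1\}$ of one parity. If $k$ is odd, we may assume that these are the even ones. As $2m\notin\R$, we are in Case II. But the types $0$ and $k-1$ are full, which is excluded. If $k$ is even and $\R$ contains the odd ones, then $m\notin\R$ puts us in Case I. But $1$ and $k-1$ are full, which is also excluded.

So $k$ is even, $\{2,4,\dots,k-2\}\subseteq\R$, and the types $0$ and $k$ are full. If $p_0+p_{k-1}\ge1/2$, we are done as before. If not, then \eqref{pi} gives $p_1+\dots+p_{k-2}\ge(k-1)/2-o(1)$, so $p_{j-1}+p_j\ge1+1/k$ for some even $j\in\R$. Take a random $k$-set $e$ of type $j$, and random vertices $a\in e\cap X$ and $b\in e\cap Y$. With probability at least $1/k$, both $e-a+v$ and $e-b+v$ are edges. By Claim \ref{structure}(ii), the vertex $v$ joins $\Omega(n^k)$ edges, and the claim follows.
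\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose first that (G1) fails for a vertex $v$. Apply Claim \ref{vertex} with $G'=G-v$ to get a face $f$ and an edge $e\supseteq f$. If $v$ joins $e$, then Fact \ref{wind}(ii) gives a contradiction. If $e$ is not stuck, take a walk that winds around $e$, and replace the vertex of $e\setminus f$ by $v$ in the second repetition of $e$. This is again a contradiction.

So (G2) fails. Let $w$ satisfy $\sum_v w(v)\le0$ and $\sum_v|w(v)|=n$, and give every closed $s$-walk nonnegative weight. Let $G'$ be induced by the vertices of weight at most $\sqrt s$. This omits $o(n)$ vertices. By Fact \ref{wind}(i),
\begin{equation}\label{usable}
w(e)\ge-o(1)\quad\text{for every edge $e$ within distance $2k+1$ of a flexible edge in $G'$.}
\end{equation}

We first bound $w$ from below. Let $v$ have minimum weight, and apply Claim \ref{vertex} to $G'-v$. An edge of $G'-v$ that is flexible there, or is joined by $v$, is flexible in $G'$. So \eqref{usable} applies to $\Omega(n^{k-1})$ edges through $v$. By Markov's inequality, the other vertices of one of these edges all have weight $O(1)$. Hence $w(v)\ge-O(1)$.

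We may assume that the distribution of $w$ on $V(G)$ converges weakly. The negative weights are bounded and sum to at most $-n/2$, so the least point of the support of the limit is negative. Rescale $w$ by a constant so that this point is $-1$, and put $u=w+1$. Then $\sum_v u(v)\le n$, and the negative values of $u$ sum to $-o(n)$. Every closed $s$-walk has $u$-weight at least $s$, and every edge of $G'$ that is not stuck has $u$-weight at least $k-o(1)$.

For each fixed $\zeta>0$ there are $\Omega(n)$ vertices with $u\le\zeta$. At most $(2/5+o(1))n$ vertices have $u>5/2$, so every face has $\Omega(n)$ neighbours with $u\le5/2$. For small $\zeta$, such a neighbour together with $k-1$ vertices with $u\le\zeta$ forms a stuck edge, because $k\ge3$. So Claim \ref{structure} applies to $G'$.

We may assume that the distributions of $u$ on $X$ and on $Y$ converge. Name the parts so that the least points of the two limiting supports are $0$ and $y\ge0$, respectively. Since $\sum_v u(v)\le n$, we have $y\le2$. Choosing the $k-1$ vertices above in $X$ produces $\Omega(n^k)$ stuck edges of type $k-1$ or $k$. Thus $k-1\in\R$.

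Let $i$ be the first term of $k-1,k-3,k-5,\dots$ that is not in $\R$. By Claim \ref{structure}, all nonnegative terms up to and including $i$ are full. Since the types in $\J$ are not all full, $i\ge2$ in Cases I and II. In Case III, the term $k-m$ is not in $\R$, so $i\ge k-m\ge k/2$. Equality throughout would mean that $g=2$ and that $k/2$ is full, so in fact $i>k/2$.

Almost all $k$-sets of type $i$ are edges that are not stuck. For each $\zeta>0$, a positive proportion of them have $u$-weight at most $(k-i)y+\zeta$. Therefore
\[
y\ge\frac{k}{k-i}.
\]
In Case III this contradicts $y\le2$. In Cases I and II it gives $y>1$.

In these two cases we also count the weight outside $G'$. Fix a small $\zeta>0$. There is an edge $e$ of type $k-1$ with $u(e)\le y+\zeta$ for which the components of $\Gamma_e$ are $e\cap X$ and $e\cap Y$. Take $a\in e\cap X$ and $b\in e\cap Y$. The faces $e-a$ and $e-b$ have at least $(2\theta-1-2s^{-2})n$ common neighbours $v$ in $G$. Each of them lies outside $G'$ and joins $e$. By Fact \ref{wind}(ii),
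\[
u(v)\ge s-\frac sk(y+\zeta)-O(\sqrt s).
\]
In both cases $(2\theta-1)s\ge\frac{k}{2(k-1)}-o(1)$. Adding the weight of these vertices to that of $Y$, and then letting $\zeta\to0$, we obtain
\[
1\ge\frac y2+\frac{k-y}{2(k-1)}=1+\frac{(k-2)(y-1)}{2(k-1)}>1 .
\]
This contradiction proves the lemma.
\end{proof}

\section{Almost perfect $C_s^k$-tiling}

\subsection{The Weak Regularity Lemma}

Disjoint vertex sets $U_1,\dots,U_M$ of an $M$-graph form an \emph{$\e$-regular} tuple if the density of crossing edges changes by at most $\e$ whenever each $U_i$ is replaced by a subset of size at least $\e|U_i|$.

\begin{theorem}[see \cite{Ch}]\label{reg}
Let $1/n\ll1/T\ll\e,1/M$. Every $n$-vertex $M$-graph has between $1/\e$ and $T$ disjoint vertex sets of equal size, called clusters, which cover all but at most $\e n$ vertices and are such that at most an $\e$-proportion of the $M$-sets of clusters are not $\e$-regular.
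\end{theorem}

\subsection{Proof of Lemma \ref{tiling}}

\begin{proof}
Let $1/n\ll\e\ll1/M\ll\eta$, and let $G$ be a good $k$-graph on $M$ vertices. By (G2) and Farkas' lemma, the all-ones vector is a nonnegative rational combination of the multiplicity vectors of the closed $s$-walks of $G$. Clearing denominators, we find an integer $q$ such that $G(q)$ has a $C_s$-factor. We may use the same $q$ for all such $G$.

Let $P$ be the $M$-graph on $V(H)$ whose edges are the sets that induce good $k$-graphs. By Corollary \ref{sample}, its density is at least $1-\eta/20$. Apply Theorem \ref{reg} to $P$. All but an $(\eta/4)$-proportion of the $M$-sets of clusters are $\e$-regular with density at least $1/2$. By considering a random grouping of the clusters, we find disjoint $M$-sets of this kind that cover all but $\eta n/2$ vertices.

Consider one of them. While at least an $\e$-proportion of each of its clusters is uncovered, the uncovered vertices span $\Omega(n^M)$ crossing edges of $P$. A positive proportion of these induce the same labelled $k$-graph $G$. Proposition \ref{super} gives a copy of $G(q)$ with $q$ uncovered vertices in each cluster, and we tile it with copies of $C_s$. When this process has stopped everywhere, at most $\eta n/2+\e n\le\eta n$ vertices are uncovered.
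\end{proof}

\section{The Extremal Case}

We prescribe which vertices of the factor are to go to each side of the extremal partition. Short paths from Lemma \ref{bridge} take care of the exceptional vertices and correct the sizes of the sides. The rest is embedded at random, by the lopsided local lemma for permutations.

\begin{lemma}[\cite{ErSp,LS}; see \cite{HS} for several permutations]\label{lll}
Let $X_1,X_2,Y_1,Y_2$ be disjoint sets, and let $\varphi$ be the union of independent uniformly random bijections $X_1\to Y_1$ and $X_2\to Y_2$. Consider a family of events of the form $\{\varphi(x_1)=y_1,\dots,\varphi(x_i)=y_i\}$ with $1\le i\le k$. Suppose that, for each element of the four sets, the probabilities of the events that mention it sum to at most $1/(8k)$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $(A,B)$ be a $\xi$-extremal partition, and put $\e=\sqrt\xi$. In this proof the implicit constants depend only on $k$. A non-edge $e$ with $|e\cap A|\in\J$ is \emph{missing}. A set of at most $k-1$ vertices is \emph{typical} if each of its subsets $S$ lies in at most $\e n^{k-|S|}$ missing sets. By double counting, only $O(\e n)$ vertices and $O(\e n^{k-1})$ faces are atypical.

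\medskip
\noindent\textbf{The labelled factor.}
Let $D_A$ be the cycle $x_0x_1\dots x_{s-1}$ in which $x_0$ is labelled by a star, the other $x_i$ with $k\mid i$ are labelled $\sB$, and the remaining $\alpha$ vertices are labelled $\sA$. Define $D_B$ by exchanging $\sA$ and $\sB$. Let $F$ be the following disjoint union of $n/s$ labelled cycles.
\begin{itemize}
\item In Case I, take copies of $D_A$ and of $D_B$, in numbers that differ by at most one.
\item In Case II, take $\lfloor n/(2\alpha+1)\rfloor$ copies of $D_A$, and label the other cycles entirely by $\sB$.
\item In Case III we have $g=2$. Label every cycle alternately by $\sA$ and $\sB$.
\end{itemize}
In every edge of $F$ without a star, the number of labels $\sA$ belongs to $\J$. Let $n_\sA$, $n_\sB$ and $n_*$ be the numbers of vertices with each label. In all three cases,
\begin{equation}\label{counts}
n_*\le(2\theta-1)n\le\e n,\qquad n_\sA+n_*\le\theta n+s,\qquad n_\sB+n_*\le\theta n+s .
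\end{equation}

The \emph{arms} of a vertex of $F$ are the $k-1$ vertices before it and the $k-1$ vertices after it. Its \emph{kind} is the pair of words $(\omega,\omega')$ formed by their labels. We use at most four kinds.

The stars have at most two kinds. Their two words differ in exactly one coordinate. Indeed, in $D_A$ the second arm has no label $\sB$, and the first has exactly one because $k\nmid s$.

Put $j=k-1$ in Cases I and II, and $j=k/2$ in Case III. The copies of $D_A$, or the alternating cycles, cover at least $n/2-s$ vertices and have period $k$ away from the stars. So there is a kind $\kappa_\sA=(\omega,\omega)$ that is shared by at least $n/(3k)$ vertices labelled $\sA$, where $\omega$ has $j-1$ letters $\sA$ and no star. Likewise there is a kind $\kappa_\sB$ for vertices labelled $\sB$, whose word has $j$ letters $\sA$.

\medskip
\noindent\textbf{The gadgets.}
The \emph{pattern} of an ordered face of $H$ is the word that records which of its vertices lie in $A$ and which in $B$. For a kind $\kappa=(\omega,\omega')$, a \emph{$\kappa$-gadget} with \emph{centre} $u$ is a path $fuf'$ whose \emph{arms} $f$ and $f'$ are typical and have patterns $\omega$ and $\omega'$.

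For a star kind $\kappa$, let $\cP_\kappa$ be the set of close pairs of ordered faces with patterns $(\omega,\omega')$. For the other two kinds, let $\cP_\kappa$ be the set of pairs $(f,f)$ where $f$ has pattern $\omega$. A vertex $u$ \emph{serves} a pair $(f,f')$ if $u\in N(f)\cap N(f')$. Let $\sigma_\kappa(u)$ be the proportion of $\cP_\kappa$ that $u$ serves.

Given a set of $O(\e n)$ forbidden vertices, call a pair \emph{available} if both its faces are typical and avoid that set. All but an $O(\e)$-proportion of $\cP_\kappa$ is available. Each ordered face occurs in an $O(n^{1-k})$-proportion of $\cP_\kappa$. So Lemma \ref{bridge} gives a constant $K=K(k)$ with the following property.

\smallskip
\noindent$(\ddagger)$ \emph{If $u$ serves more than $K|\cP_\kappa|/n$ available pairs, then it is the centre of a $\kappa$-gadget whose arms avoid the forbidden set.}
\smallskip

For any vertex $v$, apply the codegree condition to $v$ together with the $(k-2)$-sets that have $j-1$ vertices in $A$. This gives $\sigma_{\kappa_\sA}(v)+\sigma_{\kappa_\sB}(v)\ge1/2$. Define a partition $(A_0,B_0)$ as follows. Typical vertices stay on their side of $(A,B)$. An atypical vertex $v$ goes to $A_0$ if $\sigma_{\kappa_\sA}(v)\ge1/4$, and to $B_0$ otherwise. Its \emph{own kind} is $\kappa_\sA$ or $\kappa_\sB$ accordingly.

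We give each kind a set $Q_\kappa$ of candidate centres and a demand $d_\kappa$. For a star kind, let $Q_\kappa=V(H)$ and $d_\kappa=n_*$. For the other kinds, let
\[
Q_{\kappa_\sA}=B_0,\quad d_{\kappa_\sA}=\max\{0,n_\sA+n_*-|A_0|\},\qquad
Q_{\kappa_\sB}=A_0,\quad d_{\kappa_\sB}=\max\{0,n_\sB+n_*-|B_0|\}.
\]
All demands are $O(\e n)$. Any two faces have at least $2\delta(H)-n$ common neighbours. So by \eqref{counts}, whenever $d_\kappa>0$,
\begin{equation}\label{served}
\text{every pair in $\cP_\kappa$ is served by at least $d_\kappa+C/2$ vertices of $Q_\kappa$.}
\end{equation}

\begin{claim}\label{gadgets}
There are sets $U_\kappa\subseteq Q_\kappa$ with $|U_\kappa|=d_\kappa$, a $\kappa$-gadget centred at each vertex of $U_\kappa$, and a gadget of its own kind centred at each atypical vertex, such that all the arms are pairwise disjoint and avoid every $U_\kappa$.
\end{claim}

\begin{proof}
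Put $\lambda=1/(16k)$. Let $E_\kappa$ consist of the vertices $u\in Q_\kappa$ with $\sigma_\kappa(u)\ge\lambda$, or of $d_\kappa$ of them if there are more. Put $r_\kappa=d_\kappa-|E_\kappa|$. We go through the kinds with $r_\kappa>0$ in increasing order of $r_\kappa$. For each we find $r_\kappa$ gadgets with centres in $Q_\kappa\setminus E_\kappa$, one at a time.

Let $Z$ be the vertex set of the gadgets found so far. By the choice of order, $|Z|\le8kr_\kappa$. Forbid $Z$ and all the sets $E_{\kappa'}$. At least half of $\cP_\kappa$ is available. By \eqref{served}, there are at least $(r_\kappa/2+C/4)|\cP_\kappa|$ incidences between available pairs and vertices of $Q_\kappa\setminus E_\kappa$ that serve them. Since $r_\kappa>0$, all vertices of $Q_\kappa\setminus E_\kappa$ have $\sigma_\kappa<\lambda$. So those in $Z$ account for at most $\lambda|Z||\cP_\kappa|\le r_\kappa|\cP_\kappa|/2$ incidences. Hence some $u\in Q_\kappa\setminus(E_\kappa\cup Z)$ serves at least $C|\cP_\kappa|/(4n)$ available pairs, and $(\ddagger)$ gives the next gadget.

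Let $U_\kappa$ consist of $E_\kappa$ and the $r_\kappa$ new centres. Every gadget still required has a prescribed centre $u$ with $\sigma_\kappa(u)\ge\lambda$, and there are $O(\e n)$ of them. We find them greedily by $(\ddagger)$, forbidding all earlier arms and all the sets $U_{\kappa'}$.
\end{proof}

Each star kind has $|U_\kappa|=n_*$. So we can give the stars of $F$ distinct images, each in the set $U_\kappa$ of its kind. Let $T$ be the set of these images. The sets $A_0\setminus T$ and $B_0\setminus T$ have total size $n_\sA+n_\sB$. If $|A_0\setminus T|<n_\sA$, we make up the difference by moving vertices of $U_{\kappa_\sA}\setminus T$ from the second set to the first. There are enough of them, because
\[
|U_{\kappa_\sA}\setminus T|\ge n_\sA+n_*-|A_0|-|T\cap B_0|=n_\sA-|A_0\setminus T| .
\]
If $|B_0\setminus T|<n_\sB$, we argue symmetrically. We obtain a partition $A_1,B_1,T$ of $V(H)$ with sizes $n_\sA,n_\sB,n_*$.

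Call a vertex \emph{special} if it lies in $T$, has just been moved, or is atypical. For each special vertex keep one gadget: that of its star kind if it lies in $T$, of kind $\kappa_\sA$ if it lies in $A_1$, and of kind $\kappa_\sB$ if it lies in $B_1$. These $O(\e n)$ gadgets are disjoint. All other vertices, including those of the arms, are typical and lie in $A\cap A_1$ or in $B\cap B_1$.

\medskip
\noindent\textbf{The embedding.}
The vertices of $T$ are already assigned to the stars. Assign every other special vertex to a vertex of $F$ with the matching label and kind, so that any two assigned vertices on the same cycle are at least $4k$ apart. This can be done greedily, since there are at least $n/(3k)$ candidates for each of the two kinds. Map the arms of each assigned vertex to the arms of its gadget.

Every edge of $F$ through an assigned vertex is now mapped to an edge of $H$. Every other edge of $F$ contains no star, meets at most one of these arms, and has an unmapped vertex. Map the remaining vertices labelled $\sA$ and $\sB$ to the remaining vertices of $A_1$ and $B_1$, respectively, by independent uniformly random bijections. Each of these sets has at least $n/3+k$ elements. It suffices that no edge of $F$ is mapped to a missing set.

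For each edge of $F$ with $i\ge1$ unmapped vertices, and each assignment of these vertices that produces a missing set, we have an event of probability at most $(3/n)^i$. By typicality there are $O(\e n^i)$ such assignments for each edge. A vertex of $F$ lies in $k$ edges, so the events that mention it have total probability $O(\e)$.

Now let $v$ be a remaining vertex of $H$. There are at most $n$ edges of $F$ with $i=k$. Since $v$ is typical, each of them contributes $O(\e/n)$ to the total probability of the events that mention $v$. There are $O(\e n)$ edges with $i<k$, and each contributes $O(1/n)$. The total is again $O(\e)$. By Lemma \ref{lll}, some choice of the bijections embeds $F$ in $H$.
\end{proof}

\section{Concluding Remarks}

Lemma \ref{switch} shows that, for large $s$, minimum codegree $n/2+C$ puts every vertex in a copy of $C_s^k$. For such $s$ this sharpens the bound $(1/2+o(1))n$ of \cite{HLS} for the covering problem. In Cases I and II it is best possible up to the constant, by the example of Section 1 with $T=\emptyset$.

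Our proof does not give an explicit value of $s_0(k)$, and it does not determine the additive constant. Some lower bound on $s$ is necessary: $\theta(3,4)=3/5$, while $C_4^3=K_4^3$ has threshold $3n/4+O(1)$ by \cite{KM}. We do not know whether Theorem \ref{main} holds throughout the range $s\ge5k^2$ of \cite{HLS}. The shortest cycle whose threshold we do not know is $C_5^3$, for which the example gives $t(n,C_5^3)\ge4n/7-O(1)$.

\end{document}
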